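\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scale anomaly and the late time solution for interacting scalar
in accelerating spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an $O(n)$ scalar with a quartic self-interaction and a non-minimal
coupling on accelerating FLRW spaces with a constant slow roll parameter
$0<\epsilon<1$. It has been argued that its probability distribution function
(PDF) becomes at late times a function of $\varphi/H$ alone. We show that the
scale anomaly prevents this. Unlike on De Sitter space, the running of the
non-minimal coupling contributes to the leading logarithms. It sweeps the
effective mass through zero at a rate which, in units set by the relaxation time,
is $(n+2)\epsilon/(1-\epsilon)$, however weak the interaction. We derive the
resulting cutoff independent Fokker-Planck equation, check it at one loop, and
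prove that its large $n$ limit follows from the quantum mode equations.
The equation has a unique symmetric attractor. We construct this PDF exactly for
$\epsilon=2j/(2j+n+2)$, $j=1,2,\dots$, and bound it from both sides for all other
$\epsilon$. For one field and $\epsilon=2/5$, the potential energy at the massless
point is exactly twice its equilibrium value. Symmetry breaking induced by the
expansion turns out to be transient, and the field ends up free and conformally
coupled.
\end{abstract}

\maketitle

\section{Introduction}

Starobinsky's stochastic inflation~\cite{Starobinsky} replaces the super-Hubble
part of a light scalar by a classical random process. On De Sitter space this
process relaxes to the equilibrium of Starobinsky and Yokoyama~\cite{SY}, and
Tsamis and Woodard~\cite{TW} showed that it sums the leading logarithms of the
quantum theory (see also~\cite{BS}). Corrections have since been worked out
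systematically~\cite{GS,CGPR,MTW,BHS}. In all of this work ultraviolet
renormalization affects only subleading logarithms.

Less is known when $\epsilon=-\dot H/H^2$ does not vanish. Cho, Kim and
Kitamoto~\cite{CKK} derived a Langevin equation for accelerating spaces.
Prokopec~\cite{Prokopec} solved it for a classically scale invariant scalar at
constant $\epsilon$, with the couplings fixed at an initial scale. He found a
late-time PDF that depends on $\varphi/H$ only, and concluded that resummation
restores the scaling symmetry, which is broken at one loop~\cite{JMPW}. He left
open the dependence of this PDF on the stochastic cutoff, the dynamics of the
symmetry breaking it suggests, and the role of the renormalization group (RG).

Later, Hardwick {\it et al.}~\cite{Spectator} studied how spectators with fixed
couplings lag behind equilibrium in slow roll. Markkanen~\cite{Markkanen} obtained
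scaling solutions at constant $\epsilon$ in the Hartree approximation. He noted
that running couplings spoil his ansatz, but dropped them as a loop suppressed
effect. Couplings that run with $H$ are familiar from Higgs
stability~\cite{HMNR}. Hardwick, Markkanen and Nurmi~\cite{HMN} showed how to
include them in the Langevin equation, which they integrated numerically for a
Yukawa model. One-loop secular growth for a cubic interaction in power law
inflation was recently analysed in~\cite{KS}.

In this letter we show that the running is not a small correction, and we solve for
the PDF in its presence. The reason is simple. Relaxation of a light field takes
$\sim\lambda^{-1/2}$ e-foldings, where $\lambda$ is the quartic coupling. In that
time the anomaly shifts the mass-squared by $\sim\epsilon\sqrt\lambda H^2$, while
the dynamical mass-squared is $\sim\sqrt\lambda H^2$. The coupling cancels in the
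ratio. Our main result is that {\it on accelerating spaces the anomaly contributes
at leading logarithm order, and the scaling solution is replaced by a universal
time dependent PDF}, given for an infinite sequence of values of $\epsilon$ by
Eq.~(\ref{exact}).

\section{The Model and its Stochastic Analysis}

We take $n$ real scalars on a non-dynamical background, with the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[-\frac12 g^{\mu\nu}\partial_\mu\phi\cdot\partial_\nu\phi
 -\frac12\xi R\phi^2-\frac{\lambda}{4!}(\phi^2)^2\right],
\label{action}
\end{equation}
where $0<\lambda\ll1$ and the renormalized flat space mass is zero. The model of
Ref.~\cite{Prokopec} is $n=1$. The metric is $ds^2=a^2(-d\eta^2+d\vec x^{\,2})$,
$\epsilon$ is constant, $R=6(2-\epsilon)H^2$, and $N=\ln a$. We choose $\eta=-1$
at $N=0$ and define
\begin{equation}
h=-\frac{1}{a\eta}=(1-\epsilon)H\,,\qquad \tau=-\ln(-\eta)=(1-\epsilon)N\,,\qquad
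\kappa=\frac{\epsilon}{1-\epsilon}\,.
\end{equation}
Here $1/h$ is the radius of the event horizon, and $h=h_0{\rm e}^{-\kappa\tau}$.

\subsection{Mapping onto De Sitter space}

The metric $h^2g_{\mu\nu}$ is De Sitter space of unit radius, with proper time
$\tau$. A conformally coupled quartic scalar is Weyl invariant. Hence
(\ref{action}) is the action of a field $\chi=\phi/h$ on this De Sitter space, with
the same quartic coupling and with the total mass-squared
\begin{equation}
M^2=2+\Big(\xi-\frac16\Big)\frac{R}{h^2}
   =\frac{6\xi(2-\epsilon)-\epsilon(3-2\epsilon)}{(1-\epsilon)^2}\,.
\label{M2}
\end{equation}
The index of the mode functions is $\nu=\sqrt{9/4-M^2}$. The field is therefore
light when $|M^2|\ll1$, which does not require $\epsilon$ or $\xi$ to be small.

In the quantum theory the map is anomalous. In $d$ dimensions we set
$\phi=h^{(d-2)/2}\chi$. The bare mass term is again constant, but the bare coupling
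$\lambda_B$ becomes $\lambda_Bh^{d-4}$. Since
$\lambda_B=\mu^{4-d}[\lambda(\mu)+\mbox{poles}]$ holds for every $\mu$, we may put
$\mu=h(\tau)$, and we do the same for the bare $\xi$. The result is the De Sitter
theory subtracted at unit scale, with the time dependent couplings $\lambda(h)$ and
$\xi(h)$. This is the local RG of Refs.~\cite{JO,BBD}. Field renormalization, and
counterterms with derivatives of the couplings, begin at order $\lambda^2$.

The one-loop RG equations are~\cite{BOS}
\begin{equation}
\frac{d\lambda}{d\ln\mu}=\frac{(n+8)\lambda^2}{48\pi^2}\,,\qquad
\frac{d\xi}{d\ln\mu}=\frac{(n+2)\lambda}{48\pi^2}\Big(\xi-\frac16\Big)\,.
\end{equation}
With $\ln(h/h_0)=-\epsilon N$ they give
\begin{equation}
\lambda(N)=\frac{\lambda_0}{1+(n+8)\lambda_0\epsilon N/(48\pi^2)}\,,\qquad
M^2(N)=2-(2-M_0^2)\Big[\frac{\lambda(N)}{\lambda_0}\Big]^{\frac{n+2}{n+8}}.
\label{running}
\end{equation}
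The fixed point is $M^2=2$, whereas infrared effects are strongest at $M^2=0$.
Near the time $\tau_c$ at which $M^2$ crosses zero,
\begin{equation}
M^2=\gamma\kappa(\tau-\tau_c)+{\cal O}\big(\lambda^2(\tau-\tau_c)^2\big)\,,\qquad
\gamma=\frac{(n+2)\lambda}{24\pi^2}\,.
\label{sweep}
\end{equation}
From now on $\lambda$ denotes the coupling at $\tau_c$. The crossing lies in the
future whenever $M_0^2<0$, which includes minimal coupling for every
$0<\epsilon<1$.

\subsection{Stochastic theory on accelerating spaces}

We can now use the result of Ref.~\cite{TW} for a massless scalar with
non-derivative interactions on De Sitter space. Its leading logarithms are obtained
from the Yang-Feldman equation by two replacements. The free field becomes a
Brownian motion of variance $\tau/(4\pi^2)$ per component, and the integral with
the retarded Green function becomes $\frac13\int d\tau'$ at fixed $\vec x$. Both
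replacements concern propagators only, so they also apply to vertices that are
multiplied by powers of $\tau$. We treat all of $M^2$ as a vertex.

Each vertex integration and each statistical propagator then gives one power of
$\tau$. A quartic vertex adds one of each to a diagram, and so costs
$\lambda\tau^2$. The mass vertex~(\ref{sweep}) adds an integration and carries an
explicit factor $\kappa\lambda\tau$, so it costs $\kappa\lambda\tau^2$, {\it which
is of the same order}. All other effects of renormalization are smaller. The
running of $\lambda$ and the higher terms in~(\ref{sweep}) multiply these vertices
by powers of $\lambda\tau$. A change of subtraction scheme shifts $M^2$ by
${\cal O}(\lambda)$ and costs $\lambda\tau$. Field renormalization costs
$\lambda^2\tau$. At fixed $\lambda\tau^2$ and $\epsilon$, these are all suppressed
by at least $\sqrt\lambda$.

The leading logarithms are thus generated by
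\begin{equation}
d\chi=-\frac13\Big[\gamma\kappa(\tau-\tau_c)+\frac\lambda6\chi^2\Big]\chi\,d\tau
      +\frac{dW_\tau}{2\pi}\,,
\label{langevin}
\end{equation}
where $W$ is a standard $n$-component Brownian motion. The noise is that of modes
with $\nu=3/2$, and so it is independent of the stochastic cutoff. Expanding about
$\nu=3/2$ was proposed as a formal device in the Appendix of~\cite{Prokopec}. The
map onto De Sitter space justifies it, and fixes the friction and the mass to all
orders in $\epsilon$. The stochastic field $\varphi=h\chi$ is the field averaged
over a horizon volume, so its powers represent composite operators renormalized at
$\mu\sim h$.

The coupling can be scaled out of~(\ref{langevin}). In terms of
\begin{equation}
y=\Big(\frac{2\pi^2\lambda}{9}\Big)^{1/4}\frac{\varphi}{h}\,,\qquad
s=\sqrt{\frac{\lambda}{72\pi^2}}\,(\tau-\tau_c)\,,\qquad
b=\sqrt{\frac{8\pi^2}{\lambda}}\,M^2\,,
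\end{equation}
we have $dy=-(b+y^2)y\,ds+dW_s$, and the PDF of $y$ obeys
\begin{equation}
\partial_s\rho=\frac12\nabla_y^2\rho+\nabla_y\cdot\big[(b+y^2)y\rho\big]\,,\qquad
b=\alpha s\,,\qquad \alpha=\frac{(n+2)\epsilon}{1-\epsilon}\,.
\label{FP}
\end{equation}
This is a noisy passage through a pitchfork bifurcation~\cite{BG}, a problem of the
Kibble-Zurek type~\cite{KZ}. Here the sweep rate $\alpha$ is fixed by the geometry
and the number of fields.

If $b$ were frozen, the PDF would relax to
\begin{equation}
\rho_0(b,y)\propto{\rm e}^{-by^2-y^4/2}
=\exp\Big[-\frac{8\pi^2}{3h^4}\Big(\frac12M^2h^2\varphi^2
 +\frac{\lambda}{4!}\varphi^4\Big)\Big]\,.
\label{frozen}
\end{equation}
This is the cutoff independent form of the scaling solution. Its mass-squared
$M^2h^2$ agrees to first order in $\epsilon$ with the value
$[6\xi(2-\epsilon)-\epsilon(3-\epsilon)]H^2$ of Ref.~\cite{Prokopec}. At $b=0$ it
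is the Starobinsky-Yokoyama PDF, with $h$ in place of $H$.

\subsection{Comparison with the quantum theory}

Since everything rests on the new term in~(\ref{langevin}), we test it in two ways,
using neither the RG nor a stochastic approximation. We keep the bare couplings
constant and impose a fixed physical cutoff, $k/a<\Lambda$. In the infrared we keep
$k\geq1$. We write the mode functions of $\phi$ as $hF_k/\sqrt{2k^3}$ and set
$x=-k\eta$. For a local effective mass-squared $m(\tau)$, normalized as
in~(\ref{M2}), they obey
\begin{equation}
\big[\partial_\tau^2+3\partial_\tau+x^2+m(\tau)\big]F_k=0\,.
\label{modes}
\end{equation}
At $\tau=0$ we match $F_k$ and $\partial_\tau F_k$ to the Bunch-Davies solution for
$m=0$, which is $F^0(x)=(1-ix){\rm e}^{ix}$. The tadpole diagram gives
\begin{equation}
m(\tau)=M_0^2+\gamma\int_{{\rm e}^{-\tau}}^{X}\frac{dx}{x}\big(|F_k|^2-x^2\big)\,,
\qquad X=\frac{\Lambda}{h}=X_0{\rm e}^{\kappa\tau}\,.
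\label{gap}
\end{equation}
The subtraction of $x^2$ sets the flat space mass to zero.

{\it One loop, any $n$.} At order $\lambda$ the tadpole is the only diagram. Take
$M_0^2=0$. Since $|F^0|^2=1+x^2$, Eq.~(\ref{gap}) gives
$m=\gamma(1+\kappa)\tau+\gamma\ln X_0$. For a mode that crossed the horizon at
$\tau_k=\ln k$, Eq.~(\ref{super}) of the Appendix then yields
\begin{equation}
|F_k|^2-x^2=1-\frac{\gamma}{3(1-\epsilon)}\big(\tau^2-\tau_k^2\big)
 +{\cal O}\big(\gamma(1+\tau)\big)+{\cal O}(\gamma^2)\,.
\label{oneloop}
\end{equation}
Equation~(\ref{langevin}) produces the same mass. The stochastic variance supplies
$\gamma\tau$ and the anomaly supplies $\gamma\kappa\tau$. A stochastic theory with
fixed couplings misses the factor $1/(1-\epsilon)$ in this leading logarithm. It
counts modes up to $k\sim aH$, whereas the logarithmic part of the spectrum extends
to $k\sim a\Lambda$. The two ranges grow at the same rate only on De Sitter space.

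{\it All loops, large $n$.} When $n\to\infty$ at fixed $\gamma$,
Eqs.~(\ref{modes}--\ref{gap}) are the full quantum dynamics of a symmetric
state~\cite{largeN}. In the same limit $\chi^2$ in~(\ref{langevin}) can be replaced
by its mean. With $G=4\pi^2\langle\chi^2\rangle/n$, the stochastic prediction for
the effective mass is
\begin{equation}
\bar m=M_0^2+\gamma\kappa\tau+\gamma G\,,\qquad
\partial_\tau G=1-\frac23\bar mG\,,\qquad G(0)=0\,.
\label{riccati}
\end{equation}
In the Appendix we prove the following. {\it Fix $\kappa$, $X_0\geq1$,
$M_0^2/\sqrt\gamma$ and $S>0$. For small $\gamma$ the solution of
(\ref{modes}--\ref{gap}) exists for $0\leq\tau\leq S/\sqrt\gamma$, and there}
\begin{equation}
|m(\tau)-\bar m(\tau)|\leq C\gamma\,,
\label{largen}
\end{equation}
{\it with $C$ independent of $\gamma$.} The anomaly term in~(\ref{riccati}) grows
to $\kappa S\sqrt\gamma$, far above this error.

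\subsection{Stochastic late-time solution}

Equation~(\ref{FP}) has no stationary solution, but it has an attractor. The
following two properties are proved in the Appendix for all $n\geq1$ and
$\alpha>0$.

(i) {\it There is exactly one $O(n)$ symmetric PDF $\rho_\alpha(b,y)$ that
solves~(\ref{FP}) for all real $s$. Any solution started at
$b_0=\alpha s_0\ll-1$ has, for $s\geq s_0/(1+\alpha)+1$, a distribution of $y^2$
that differs from that of $\rho_\alpha$ by at most
$C\exp\{-|b_0|/[8(1+\alpha)]\}$ in total variation.} The constant $C$ depends only
on $n$ and $\alpha$.

(ii) Write $\rho\preceq\rho'$ if every increasing function of $y^2$ has a mean in
$\rho$ no larger than its mean in $\rho'$. {\it At equal $b$,}
\begin{equation}
\rho_0\preceq\rho_\alpha\preceq\rho_{\alpha'}\qquad(0<\alpha<\alpha')\,.
\label{order}
\end{equation}

To construct $\rho_\alpha$ we put $\rho={\rm e}^{-by^2-y^4/2}u(b,r)$, with $r=y^2$.
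Then~(\ref{FP}) becomes
\begin{equation}
\frac\alpha2\,\partial_bu=r\,\partial_r^2u+\Big(\frac n2-br-r^2\Big)\partial_ru
 +\frac\alpha2\,ru\,.
\label{ueq}
\end{equation}
Acting on $r^j$, the right hand side produces $r^{j+1}$ with the coefficient
$\alpha/2-j$. When $\alpha=2j$ is an even integer it therefore preserves
polynomials of degree at most $j$, as in quasi-exactly solvable quantum
mechanics~\cite{Turbiner}. Equation~(\ref{ueq}) has the form of the quantum
Painlev\'e IV equation, whose polynomial solutions Nagoya~\cite{Nagoya} wrote as
multiple integrals. We borrow his ansatz. What we need in addition is a solution
that is positive and normalized at all times. Define, for $z_i>0$,
\begin{equation}
\omega=\prod_{i=1}^jz_i^{\frac{n}{2j}-1}{\rm e}^{-\frac{(z_i-b)^2}{2j}}
 \prod_{i<l}|z_i-z_l|^{2/j}\,,\qquad P=\prod_{i=1}^j(r+z_i)\,,\qquad
P_i=\frac{P}{r+z_i}\,.
\label{omega}
\end{equation}
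Note that $P_i$ does not depend on $z_i$, and that
\begin{gather}
\sum_iP_i=\partial_rP\,,\qquad
\sum_{i\neq l}\frac{z_iP_i}{z_i-z_l}=\frac r2\,\partial_r^2P\,,\qquad
j\,\partial_b\omega=\omega\sum_i(z_i-b)\,,\nonumber\\
z_i(z_i-b)=(z_i-b-r)(r+z_i)+r(r+b)\,.\nonumber
\end{gather}
These identities give
\begin{equation}
j\sum_i\frac{\partial}{\partial z_i}(z_iP_i\omega)
=\omega\Big[r\,\partial_r^2P+\Big(\frac n2-br-r^2\Big)\partial_rP+jrP\Big]
 -jP\,\partial_b\omega\,.
\end{equation}
The left hand side integrates to zero, because $z_iP_i\omega$ vanishes at $z_i=0$,
at $z_i=z_l$ and at infinity. Hence $u=\int d^jz\,P\omega$ solves~(\ref{ueq}). It
is positive, and the corresponding $\rho$ decays rapidly in $y$, so that its norm
is conserved. By~(i), it is the attractor. We conclude that {\it for
$\epsilon=2j/(2j+n+2)$ the late-time PDF is}
\begin{equation}
\rho_{2j}(b,y)=\frac{{\rm e}^{-by^2-y^4/2}}{Z_j}
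 \int_0^\infty\prod_{i=1}^j\Big[dz_i\,(y^2+z_i)\,z_i^{\frac{n}{2j}-1}
 {\rm e}^{-\frac{(z_i-b)^2}{2j}}\Big]\prod_{i<l}|z_i-z_l|^{2/j}\,.
\label{exact}
\end{equation}
The constant $Z_j$ can be evaluated at $b\to\infty$, where $y^2\sim1/b$ and
$z_i=b+{\cal O}(1)$. The powers of $b$ cancel, and what remains is a Gaussian
integral over $y$ times Mehta's integral~\cite{FW},
\begin{equation}
Z_j=\pi^{n/2}(2\pi)^{j/2}j^{\,j-1/2}\prod_{i=1}^j
 \frac{\Gamma(1+i/j)}{\Gamma(1+1/j)}\,.
\end{equation}
For one field, Eq.~(\ref{exact}) covers $\epsilon=2/5,\,4/7,\,2/3,\dots$. For any
other $\epsilon$ we choose the integer $j\geq0$ with $2j<\alpha<2j+2$.
By~(\ref{order}), all moments $\langle(\varphi^2)^p\rangle$ and all tail
probabilities then lie between those computed from the explicit PDFs $\rho_{2j}$
and $\rho_{2j+2}$.

As an example, take $n=1$ and $\epsilon=2/5$. At the massless point $b=0$,
\begin{equation}
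\rho_2\propto(y^2+c)\,{\rm e}^{-y^4/2}\,,\qquad
c=\frac{\sqrt2\,\Gamma(3/4)}{\Gamma(1/4)}\simeq0.478\,.
\end{equation}
This PDF has two peaks, although the potential has a single minimum. In the frozen
PDF~(\ref{frozen}) the means of $y^2$, $y^4$ and $y^6$ are $c$, $1/2$ and $3c/2$.
In $\rho_2$ we therefore find $\langle y^2\rangle=c/2+1/(4c)\simeq1.59\,c$ and
$\langle y^4\rangle=1$. Thus
\begin{equation}
\Big\langle\frac{\lambda}{4!}\varphi^4\Big\rangle
=\frac{3h^4}{16\pi^2}\langle y^4\rangle=\frac{3h^4}{16\pi^2}\,,
\end{equation}
which is twice the equilibrium value $3h^4/(32\pi^2)$, however small $\lambda$ is.

For small $\epsilon$ one can instead expand~(\ref{FP}) formally in $\alpha$ at
fixed $b$. For $n=1$ the first order is
\begin{equation}
\rho_\alpha=\rho_0\big[1+\alpha w+\dots\big]\,,\qquad
\partial_yw=\frac{2}{\rho_0(b,y)}\int_y^\infty dy'\,
 \big(y'^2-\langle y^2\rangle_0\big)\rho_0(b,y')\,,
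\end{equation}
where $\langle\cdot\rangle_0$ is the mean in $\rho_0$ and $\langle w\rangle_0=0$.
The moment equation
\begin{equation}
\alpha\,\partial_b\langle y^2\rangle=n-2b\langle y^2\rangle-2\langle y^4\rangle\,,
\label{moment}
\end{equation}
together with $\partial_b\langle y^2\rangle_0=c^2-1/2$ at $b=0$, shows that the
potential energy at the massless point is multiplied by
$1+3(1/2-c^2)\epsilon\simeq1+0.81\epsilon$. This correction exceeds the
${\cal O}(\sqrt\lambda)$ corrections known from De Sitter space when
$\epsilon\gg\sqrt\lambda$.

At large $n$ there is a closed form for every $\epsilon$. Here
$\langle y^4\rangle=\langle y^2\rangle^2$ in~(\ref{moment}), and the solution with
$\langle y^2\rangle\simeq-b$ in the far past is
\begin{equation}
b+\langle y^2\rangle=
\frac{\int_0^\infty dp\,p^{1/\epsilon}\,{\rm e}^{-(p-b)^2/\alpha}}
     {\int_0^\infty dp\,p^{1/\epsilon-1}\,{\rm e}^{-(p-b)^2/\alpha}}
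\equiv\bar p\,.
\end{equation}
Indeed, $\alpha\partial_b\bar p=2\overline{p^2}-2\bar p^{\,2}$, and integration by
parts gives $2\overline{p^2}=2b\bar p+\alpha/\epsilon$. Since
$\alpha/\epsilon=\alpha+n$ at large $n$, this is Eq.~(\ref{moment}).

\subsection{Symmetry restoration and the final state}

We now allow initial data that break the $O(n)$ symmetry. Let $y$ and $y'$ be
driven by the same noise, and let $Q=|y-y'|^2$. The inequality
$(y^2y-y'^2y')\cdot(y-y')\geq Q^2/4$ gives $dQ/ds\leq-2\alpha sQ-Q^2/2$. This is a
linear inequality for $1/Q$, and for any initial values it implies
\begin{equation}
Q(s)\leq\frac{2\,{\rm e}^{-\alpha s^2}}{\int_{s_0}^sds'\,{\rm e}^{-\alpha s'^2}}\,.
\label{contract}
\end{equation}
If $y'(s_0)=-y(s_0)$, then $\langle y'\rangle=-\langle y\rangle$ at all times, so
the right hand side bounds $4|\langle y\rangle|^2$. Hence {\it after the crossing
any expectation value decays at least as fast as ${\rm e}^{-\alpha s^2/2}$}.

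Furthermore, as $b\to\infty$ the variable $\sqrt{2b}\,y$ becomes a unit Gaussian,
with all its moments, both in~(\ref{frozen}) and in~(\ref{exact}). By~(\ref{order})
the same holds for every $\rho_\alpha$, and by~(\ref{contract}) for every solution
of~(\ref{FP}). In particular,
\begin{equation}
\frac{\langle\varphi^2\rangle}{H^2}\simeq
\frac{9n(1-\epsilon)^2}{(n+2)\lambda\epsilon\,(N-N_c)}\,,\qquad
\sqrt\lambda\ll M^2\ll1\,,
\label{decay}
\end{equation}
where $N_c=\tau_c/(1-\epsilon)$. A scaling solution would make this ratio constant.

Equation~(\ref{FP}) is needed only while $|M^2|\lesssim\sqrt\lambda$. Outside this
window the infrared expansion parameter $\lambda/M^4$ and the adiabatic parameter
$\partial_\tau M^2/M^4\sim\kappa\lambda/M^4$ are both small. There one can use RG
improved perturbation theory for $\varphi^2$, and match it to~(\ref{FP}) at
$\sqrt\lambda\ll|M^2|\ll1$. For $M_0^2\ll-\sqrt{\lambda_0}$ the history has three
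stages.

At first the field sits at $\varphi^2=-6M^2(N)h^2/\lambda(N)$, which is the
classical solution of Ref.~\cite{JMPW} with running couplings. By~(\ref{running})
this stage ends at
\begin{equation}
N_c=\frac{48\pi^2}{(n+8)\lambda_0\epsilon}
 \bigg[\Big(1-\frac{M_0^2}{2}\Big)^{\frac{n+8}{n+2}}-1\bigg]\,.
\end{equation}
For one minimally coupled field with $\sqrt{\lambda_0}\ll\epsilon\ll1$ we have
$M_0^2\simeq-3\epsilon$. Then $N_c\simeq24\pi^2/\lambda_0$, independently of
$\epsilon$. Next comes the crossing, which lasts ${\cal O}(\lambda^{-1/2})$
e-foldings and is described by $\rho_\alpha$. By~(i), the distribution of
$\varphi^2$ keeps no memory of the first stage. Finally the field is Gaussian, with
$\lambda\propto1/N$ and $2-M^2\propto N^{-(n+2)/(n+8)}$. The tilt $3-2\nu$ of the
modes leaving the horizon rises from $0$ to $2$, the value for a free conformally
coupled scalar.

\section{Conclusion and Discussion}

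We have obtained the late-time solution of the classically scale invariant scalar
on spaces with constant $0<\epsilon<1$, at leading order in $\sqrt\lambda$ and
without expanding in $\epsilon$. Infrared resummation does not restore the scaling
symmetry. The PDF of Ref.~\cite{Prokopec}, in the form~(\ref{frozen}), is a
snapshot of an evolving state, and near the massless point it is accurate only for
$\alpha\ll1$. It is replaced by the attractor $\rho_\alpha$, which is independent
of the stochastic cutoff and, in the variables $y$ and $b$, of the coupling. The
symmetry breaking caused by the expansion ends at $N_c$.

These results have different standing. For finite $n$, Eq.~(\ref{FP}) rests on the
counting of leading logarithms, as does stochastic inflation in Ref.~\cite{TW}, and
not on a non-perturbative construction of the field theory. The
estimate~(\ref{largen}), properties (i) and (ii), the solution~(\ref{exact}) and
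the bound~(\ref{contract}) are proved. The first and last stages of the history
rely on RG improved perturbation theory. For finite $n$ we have no closed form when
$\alpha$ is not an even integer. The time scales are also long. For small $\lambda$
and $\epsilon$ the anomaly does little during sixty e-foldings, and it matters for
the state prepared by a much longer accelerating phase.

The solution extends to slowly varying $\epsilon$. For any flat FLRW space with an
event horizon, put $\eta=0$ at future infinity, $h=-1/(a\eta)$ and $\kappa=H/h-1$.
The map onto De Sitter space goes through unchanged, with
$\partial_\tau\ln h=-\kappa$ and
$M^2=2-(1-6\xi)[(1+\kappa)(2+\kappa)+\partial_\tau\kappa]$. If
$\partial_\tau\kappa$ is of order $\lambda$ and constant during the crossing, we
recover~(\ref{FP}) with
\begin{equation}
\alpha=\frac{24\pi^2}{\lambda}\,\partial_\tau M^2
=(n+2)\kappa-\frac{48\pi^2}{\lambda}\,
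 \frac{3+2\kappa}{(1+\kappa)(2+\kappa)}\,\partial_\tau\kappa\,.
\end{equation}
Our results on~(\ref{FP}) apply whenever this is positive. A slowly decreasing
$\epsilon$ can thus realize the exact solutions~(\ref{exact}) even for
$\epsilon\ll1$.

It would be interesting to add gauge fields, whose contribution to the running of
$\xi$ has the opposite sign. The anomaly could then carry the field into the broken
phase. Another open problem is to include metric fluctuations.

\appendix
\section*{Appendix}

\subsection*{The large $n$ limit}

Here we prove~(\ref{largen}). The solution of~(\ref{riccati}) exists for all times,
since $G\geq0$ and $\partial_\tau G\leq1-\frac23M_0^2G$. By scaling,
$\bar m/\sqrt\gamma$ is a function of $\sqrt\gamma\,\tau$ that does not depend on
$\gamma$. Let $K-1$ be its largest modulus for $\sqrt\gamma\,\tau\leq S$.

On a finite time interval only a bounded range of $k$ enters~(\ref{gap}). Picard
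iteration therefore gives a unique solution of (\ref{modes}--\ref{gap}), which
continues for as long as $m$ stays bounded. Consider a time $\tau\leq S/\sqrt\gamma$
up to which $\|m\|\equiv\sup|m|\leq K\sqrt\gamma$. All constants below are
independent of $\gamma$, $\tau$ and $k$. Equation~(\ref{modes}) is equivalent to
\begin{equation}
F_k(x)=F^0(x)-\int_x^k\frac{dx'}{x'}\,{\cal G}(x,x')\,m(\tau')F_k(x')\,,\qquad
{\cal G}=\frac{{\rm Im}\,[F^0(x)^*F^0(x')]}{x'^3}\,,
\label{volterra}
\end{equation}
where $\tau'=\ln(k/x')$.

{\it Sub-horizon modes.} For $x\geq1$ the equation for $F_k/F^0$ has a kernel
bounded by $\|m\|(1+x'^2)/x'^4\leq2\|m\|/x'^2$. Its $p$-th iterate is thus at most
$(2\|m\|/x)^p/p!$. Since $|F^0|^2\leq2x^2$, we get, uniformly in $x\geq1$,
\begin{equation}
|F_k|^2-x^2=1-\int_x^k\frac{dx'}{x'^4}\,m(\tau')\,
 {\rm Im}\big\{[F^0(x)^*F^0(x')]^2\big\}+{\cal O}(\|m\|^2)\,.
\end{equation}
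As in Ref.~\cite{PS}, the term linear in $m$ has to be integrated over momenta
before it is estimated. Put $x'=\zeta x$, so that $\tau'=\tau-\ln\zeta$ is
independent of $x$. This term then contributes
$-\int_1^{{\rm e}^\tau}d\zeta\,\zeta^{-4}m(\tau-\ln\zeta)J(\zeta)$ to the integral
in~(\ref{gap}), where
\begin{equation}
J(\zeta)={\rm Im}\int_1^Xdx\,\Big[\zeta-\frac{i(\zeta-1)}{x}+\frac1{x^2}\Big]^2
 {\rm e}^{2i(\zeta-1)x}\,.
\end{equation}
The square equals $\zeta^2-2i\zeta(\zeta-1)/x+{\cal O}(\zeta^2/x^2)$. The first
term contributes at most $\zeta^2\min\{X,1/(\zeta-1)\}$ to $|J|$. The second
contributes at most $2\zeta$, after an integration by parts, and the third is
${\cal O}(\zeta^2)$. Hence $\int_1^\infty d\zeta\,\zeta^{-4}|J|\leq\ln X+C$. Since
$\|m\|\ln X={\cal O}(1)$, we obtain
\begin{equation}
\int_1^X\frac{dx}{x}\big(|F_k|^2-x^2\big)
=\ln X+{\cal O}\big(\|m\|(1+\ln X)\big)=\kappa\tau+{\cal O}(1)\,.
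\label{sub}
\end{equation}

{\it Super-horizon modes.} For $x\leq1$, the region $x'>1$ contributes
${\cal O}(\|m\|)$ to~(\ref{volterra}), by the same bound on the kernel. For
$x\leq x'\leq1$, the expansions ${\rm Re}\,F^0=1+{\cal O}(x^2)$ and
${\rm Im}\,F^0=x^3/3+{\cal O}(x^5)$ give
\begin{equation}
{\cal G}=\frac13+{\cal O}(x'^2)+{\cal O}(x^3/x'^3)\,.
\end{equation}
Since $\|m\|\tau\leq KS$, Gronwall's inequality shows that $F_k$ is bounded.
Consequently $E=F_k-F^0$ obeys $|E|\leq C\|m\|(1+|\ln x|)$. The corrections to
${\cal G}=1/3$ and to $F^0=1$ have bounded integrals with respect to $dx'/x'$, and
so
\begin{equation}
E(\tau)=-\frac13\int_{\tau_k}^\tau d\tau'\,m\,(1+E)+{\cal O}(\|m\|)\,.
\end{equation}
A second use of Gronwall's inequality gives
$1+E=\exp(-\frac13\int_{\tau_k}^\tau m)+{\cal O}(\|m\|)$. Now
$|F_k|^2-x^2=|1+E|^2+2{\rm Re}[(F^0-1)^*E]$, and the last term is
${\cal O}(x^2|E|)={\cal O}(\|m\|)$. Therefore
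\begin{equation}
|F_k|^2-x^2=\exp\Big(-\frac23\int_{\tau_k}^\tau m\,d\tau'\Big)+{\cal O}(\|m\|)\,.
\label{super}
\end{equation}

Inserting~(\ref{sub}) and~(\ref{super}) into~(\ref{gap}), we find
\begin{equation}
m(\tau)=M_0^2+\gamma\kappa\tau+\gamma\int_0^\tau d\tau_k\,
 \exp\Big(-\frac23\int_{\tau_k}^\tau m\,d\tau'\Big)+{\cal O}(\gamma)\,.
\end{equation}
Without the remainder this is the integrated form of~(\ref{riccati}). Subtracting
the two gives
$|m-\bar m|\leq C\gamma+C\sqrt\gamma\int_0^\tau|m-\bar m|\,d\tau'$, and
(\ref{largen}) follows by Gronwall's inequality. For small $\gamma$ it implies
$|m|\leq(K-\frac12)\sqrt\gamma$. The assumed bound on $\|m\|$ is thus never
saturated, and by continuity it holds up to $\tau=S/\sqrt\gamma$.

\subsection*{Uniqueness and ordering of the late-time solution}

The variable $r=y^2$ is a one-dimensional diffusion with the generator
${\cal L}=2r\partial_r^2+(n-2br-2r^2)\partial_r$. Constants now depend only on $n$
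and $\alpha$.

{\it Property (i).} Start two independent copies $y$ and $y'$ at $s_0$, with
arbitrary data. Once their radii meet, they can be continued with equal radii. The
total variation distance between the distributions of $r$ is therefore at most the
probability that they have not met. Let $B=|b_0|/(1+\alpha)\geq2+\alpha$ and
$s_1=s_0+B=s_0/(1+\alpha)$, so that $b(s_1)=-B$. For $b\leq-2$,
\begin{equation}
{\cal L}\,{\rm e}^{-r}=\big[-n+2r(r+b+1)\big]{\rm e}^{-r}
 \leq-n\,{\rm e}^{-r}+C|b|\,{\rm e}^{-|b|}\,.
\end{equation}
Integration from $s_0$ to $s_1$ gives
$\langle{\rm e}^{-r(s_1)}\rangle\leq CB{\rm e}^{-B}$. We apply the same inequality
on $[s_1,s_1+1]$ to the process stopped when first $r\leq B/2$. It shows that such
a stop has probability at most $CB{\rm e}^{-B/2}$.

Now follow $\Delta=\big||y|-|y'|\big|$ from $s_1$, and stop when $\Delta=0$ or when
either copy has $r\leq B/2$. The drift of $|y|$ is $(n-1)/(2|y|)-b|y|-|y|^3$.
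Before the stop, $\Delta$ thus has the noise $\sqrt2\,dW$ and a drift of at most
\begin{equation}
-\Delta\big(b+3|y||y'|+\Delta^2\big)\leq-\frac B2\Delta-\Delta^3\,.
\end{equation}
Let $f$ be the mean of $\Delta$, with stopped paths counted as zero. By Jensen's
inequality, $df/ds\leq-Bf/2-f^3$. The cubic term gives $f(s_1+\frac14)\leq\sqrt2$
for any initial value, and the linear term then gives
$f(s_1+\frac12)\leq\sqrt2\,{\rm e}^{-B/8}$.

During the remaining half unit of time the drift is negative. By the reflection
principle, a path that starts at $\Delta$ remains unstopped with probability at
most $\sqrt{2/\pi}\,\Delta$. Altogether, the radii fail to meet by $s_1+1$ with
probability at most $C{\rm e}^{-B/8}$.

This bound is uniform in the initial data. The distribution of $r$ at any fixed $s$
therefore converges as $s_0\to-\infty$, to a limit that is independent of the data
and evolves with ${\cal L}$. Any solution defined for all $s$ must equal this
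limit. A symmetric PDF is determined by the distribution of $r$, which proves~(i).

{\it Property (ii).} Let $U^b_s$ denote evolution for a time $s$ at frozen $b$. The
drift of $r$ decreases with $b$. By the comparison theorem for one-dimensional
diffusions~\cite{IW}, $U^b_s$ preserves the order $\preceq$, and
$U^{b'}_s\rho\preceq U^b_s\rho$ for $b'\geq b$. Call $\rho$ {\it wide at $b$} if
$U^b_s\rho\preceq\rho$ for all $s\geq0$. For such a $\rho$, the PDF $U_s^b\rho$
decreases with $s$ in the order $\preceq$, and it is wide at every $b'\geq b$.

Replace the sweep by steps $b_i=b_0+i\delta$, each lasting $\delta/\alpha$, and
start from $\rho_0(b_0)$. Let $\rho^{(i)}_\alpha$ be the PDF after step $i$. The
initial PDF is wide at $b_0$, and by induction $\rho_\alpha^{(i-1)}$ is wide at
$b_i$, for every $\alpha$. Also $\rho_0(b_i)\preceq\rho_0(b_{i-1})$, because the
ratio of these densities decreases with $r$. Suppose that
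$\rho_0(b_{i-1})\preceq\rho^{(i-1)}_\alpha\preceq\rho^{(i-1)}_{\alpha'}$. Then
\begin{equation}
\rho_0(b_i)=U^{b_i}_{\delta/\alpha}\,\rho_0(b_i)
\preceq U^{b_i}_{\delta/\alpha}\,\rho^{(i-1)}_\alpha
\preceq U^{b_i}_{\delta/\alpha}\,\rho^{(i-1)}_{\alpha'}
\preceq U^{b_i}_{\delta/\alpha'}\,\rho^{(i-1)}_{\alpha'}\,,
\end{equation}
where the last relation uses $\delta/\alpha'<\delta/\alpha$. This is the same
statement for step $i$. As $\delta\to0$, paths driven by the same noise converge to
those of the continuous sweep. Taking this limit, and then $b_0\to-\infty$ with the
help of~(i), we obtain~(\ref{order}).

\end{document}
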